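# A local limit theorem and Edgeworth expansion for the number of subgroups of $(\mathbb Z/n\mathbb Z)^\times$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Troupe proved that $\log G(n)$ is asymptotically normal, where $G(n)$ is the number of subgroups of $(\mathbb Z/n\mathbb Z)^\times$. We show that the Gaussian law holds, with an explicit Edgeworth correction, in all intervals of length at least $\exp(-(\log\log x)^{1/10})$. We also determine the exact rate of convergence in their theorem, and prove a local form of the Erdős–Pomerance theorem on $\omega(\phi(n))$.

## 1. Introduction

Throughout, $p,\ell$ denote primes and $q$ denotes a prime power. Let $x$ be large, put $L=\log\log x$, and let $\mathbf n$ be a uniformly random integer in $[1,x]$. Write $g=\log G$, and let $\Phi$ be the standard normal distribution function.

Let $\xi$ be Haar-random in $\prod_\ell\mathbb Z_\ell^\times$, and let $I_d$ be the indicator of $\xi\equiv1\pmod d$. Let $U$ be uniform on $[0,1]$ and independent of $\xi$. Define
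$$F=U\log2+\frac12\sum_q\frac{\Lambda(q)}{\phi(q)}I_q,\qquad A=\frac{\log2}2+\frac14\sum_q\frac{\Lambda(q)}{\phi(q)^2},\qquad C=\mathbb EF^2,$$
$$\kappa=C^{-3/2}\Big(\frac16\mathbb EF^3+\frac14\sum_q\Lambda(q)(\mathbb EFI_q)^2\Big)>0 .$$
Since $\mathbb EI_q=1/\phi(q)$, the series for $F$ converges in fourth mean. Hölder's inequality gives $\mathbb EFI_q\ll q^{-3/4}$, so $\kappa$ is finite.

### Previous results

The main theorem of Martin and Troupe [MT] states that
$$P_x(u):=\frac1x\#\{3\le n\le x: g(n)<A(\log\log n)^2+u\sqrt C(\log\log n)^{3/2}\}\longrightarrow\Phi(u).$$
Expanding $\mathbb EF^2$ gives the series for $C$ derived in the proof of [MT, Lemma 6.6]. (The closed form and the decimal value of $C$ in the arXiv statement are misprinted.)

This theorem has no error term, and it gives asymptotics only for intervals of length $\gg L^{3/2}$. The same is true of the Erdős–Pomerance theorem [EP] for $\omega(\phi(n))$. Later work gives further qualitative limit laws: for polynomials in additive functions [MT2], for restricted sets of integers [WWYY], and for counts of Sylow subgroups [Gu]. I know of no earlier rate of convergence or local limit theorem for $g(n)$ or $\omega(\phi(n))$.

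### New results

Put $\sigma=\sqrt{CL^3}$, $M=\mathbb Eg(\mathbf n)$, and
$$M_0=AL^2+\tfrac14L\log L-(\log2)L\log\log L .$$
We write $\widetilde O(B)$, or $\lesssim B$, for a quantity that is $O(B(\log L)^{O(1)})$ with absolute constants.

**Theorem 1.** *We have $M=M_0+O(L)$. Uniformly over all intervals $J$, bounded or not, with $|J|\ge\exp(-L^{1/10})$,*
$$\mathbb P(g(\mathbf n)\in J)=\int_{(J-M)/\sigma}\Phi'(u)\Big(1+\frac{\kappa(u^3-3u)}{\sqrt L}\Big)du+\widetilde O\Big(\frac{\min(1,|J|/\sigma)}L\Big).$$
*This becomes false if $1/10$ is replaced by any number greater than $1$.*

I have not optimised the exponent $1/10$.

**Corollary 2.**

(a) *Uniformly for $v\in\mathbb R$ and $\exp(-L^{1/10})\le h\le L$,*
$$\mathbb P(v<g(\mathbf n)\le v+h)=\frac h\sigma\Big(\Phi'\Big(\frac{v-M_0}\sigma\Big)+O(L^{-1/2})\Big).$$

(b) *We have $\sup_u|\mathbb P(g(\mathbf n)\le M_0+u\sigma)-\Phi(u)|\ll L^{-1/2}$. For every choice of centring and scaling, this supremum is $\gg L^{-1/2}$.*

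(c) *Uniformly in $u$,*
$$P_x(u)=\Phi(u)-\frac{\log L-4\log2\cdot\log\log L}{4\sqrt{CL}}\,\Phi'(u)+O(L^{-1/2}).$$
*In particular, $\sup_u|P_x(u)-\Phi(u)|\sim(\log L)/(4\sqrt{2\pi CL})$.*

**Theorem 3.** *Let $M_*=\mathbb E\,\omega(\phi(\mathbf n))$ and $\sigma_*=\sqrt{L^3/3}$. Then $M_*=\frac12L^2-L\log\log L+O(L)$. Uniformly for integers $k$, with $u=(k-M_*)/\sigma_*$,*
$$\mathbb P(\omega(\phi(\mathbf n))=k)=\frac1{\sigma_*}\Big\{\Phi'(u)\Big(1+\frac{\sqrt3\,(u^3-3u)}{8\sqrt L}\Big)+\widetilde O(1/L)\Big\}.$$

### Method

The function $G(n)^{i\theta}$ is not multiplicative, so the classical route to such results for $\omega(n)$ is unavailable. We estimate
$$\psi(\theta)=\mathbb Ee^{i\theta(g(\mathbf n)-M)}$$
in three ranges.

- For small $\theta$ (§3) we use the Kubilius model and a linear-plus-quadratic expansion, as in the theory of $U$-statistics [BGZ].
- For intermediate $\theta$ (§4) we exchange pairs of prime factors of $n$ while almost preserving their product.
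- For large $\theta$ (§5) we use Cauchy–Schwarz decoupling, as in [CTV], to eliminate the large prime factors of the numbers $p-1$. Cancellation then comes from an exponentially small secondary term in the number of subspaces of $\mathbb F_\ell^r$.

## 2. Preliminaries

We use the prime number theorem, the Brun–Titchmarsh inequality, the Bombieri–Vinogradov theorem (also with the usual weight $2^{\omega(m)}$ on the modulus $m$), and the following facts. The letter $c$ denotes positive absolute constants. Distances between laws are in total variation.

**(P1)** For $v\ge16$ and $d\ge1$, the sum $\sum_{p\le v,\ p\equiv1\,(d)}1/p$ is $\ll(\log\log v)/\phi(d)$, by Brun–Titchmarsh. It equals $(\log\log v+O(\log2d))/\phi(d)$ (Norton, Pomerance; see [MT, §2.3]).

**(P2)** Let $Z_p$ be independent with $\mathbb P(Z_p\ge j)=p^{-j}$, and put $\mathbf m=\prod_{p\le y}p^{Z_p}$. The $y$-smooth part of a uniform integer in $[1,v]$ is within $O(u^{-u}+v^{-1/2})$ of $\mathbf m$ in law, where $u=\log v/\log y\geq1$ [T]. We always take $y=x^{1/L^2}$.

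**(P3)** Suppose an abelian $\ell$-group has exponent $\ell^\lambda$ and has $a_j$ cyclic factors of order at least $\ell^j$. Then the logarithm of its number of subgroups is $\frac14(\log\ell)\sum_ja_j^2+O(\lambda\log\ell)$ [MT, Proposition 2.6].

**(P4)** The normal order of $\omega(p-1)$ is $\log\log p$ [E]. Also $\sum_{p\le v}\omega(p-1)=\frac v{\log v}(\log\log v+O(1))$ [EP, Lemma 2.1].

**(P5)** For large $N$ and $N^{2/3}\le W\le N$, the interval $[N,N+W]$ contains $\gg W/\log N$ primes [I].

### Ranks and truncation

Let $r_q(n)$ be the number of cyclic factors of order divisible by $q$ in the primary decomposition of $(\mathbb Z/n\mathbb Z)^\times$. This function is additive, and $\sum_q\Lambda(q)r_q(n)=\log\phi(n)$. Explicitly,
$$r_q(n)=\#\{p\mid n:p\equiv1\ (q)\}+\begin{cases}1_{\ell q\mid n}&q=\ell^j\text{ odd},\\ 1_{4q\mid n}&q=2^j\ge4,\\ 1_{4\mid n}+1_{8\mid n}&q=2.\end{cases}$$
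So (P1) gives
$$\mathbb Er_q(\mathbf n)\ll L/q,\qquad \mathbb E\,r_q(\mathbf n)(r_q(\mathbf n)-1)\ll L^2/q^2.\tag{1}$$

Let $z\ge L$, and let $K$ be the least common multiple of the integers up to $z$. Let $h_z(n)$ be the logarithm of the number of subgroups whose exponent divides $K$. It depends only on the vector $\mathbf r(n)=(r_q(n))_{q\le z}$, and it is a sum of contributions from the primes $\ell\le z$. By (P3),
$$h_z=\frac14\sum_{q\le z}\Lambda(q)r_q^2+R,\qquad R=\sum_{\ell\le z}R_\ell,\qquad R_\ell\ll\log z,\tag{2}$$
where $R_\ell$ depends only on the Sylow $\ell$-subgroup. Put
$$w=\sum_{\ell>z}r_\ell,\qquad g_z=h_z+(\log2)w .$$
The function $w$ is additive.

**Lemma 4.** $\ \mathbb P(g(\mathbf n)\ne g_z(\mathbf n))+\mathbb E|g(\mathbf n)-g_z(\mathbf n)|\ll L^2/z+Lz^{-1/2}\log z$.

*Proof.* We claim that $|g-g_z|\ll\Delta$, where
$$\Delta=\sum_{\ell>z}r_\ell(r_\ell-1)\log\ell+\sum_{q>z,\ q\text{ not prime}}r_q^2\log q .$$
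The contributions of a prime $\ell\le z$ to $g$ and $g_z$ agree unless the Sylow $\ell$-subgroup has exponent greater than $z$. In that case (P3) bounds their difference by $O(\sum_{q=\ell^j>z}r_q^2\log q)$.

For $\ell>z$ the contributions agree if the Sylow subgroup has order $1$ or $\ell$. Otherwise both are $\ll\sum_jr_{\ell^j}^2\log\ell$, and $r_\ell^2\le2r_\ell(r_\ell-1)+r_{\ell^2}^2$. This proves the claim.

Now bound $\mathbb E\Delta$ by (1), and note that $\Delta\ge1$ whenever $\Delta\neq0$. ∎

### The mean

Taking $z=L$ in Lemma 4 and (2) gives
$$M=\frac14\sum_{q\le L}\Lambda(q)\mathbb Er_q(\mathbf n)^2+\log2\sum_{\ell>L}\mathbb Er_\ell(\mathbf n)+O(L).$$
For $q\le L$, (P1) gives
$$\mathbb Er_q=\frac{L+O(\log q)}{\phi(q)},\qquad\mathbb Er_q(r_q-1)=\frac{L^2+O(L\log q)}{\phi(q)^2}.$$
(For the lower bound in the second formula, count only pairs of primes below $x^{1/4}$.) So the first term in $M$ is $(A-\frac12\log2)L^2+\frac14L\log L+O(L)$.

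By (P4), $\sum_\ell\mathbb Er_\ell=\sum_{p\le x}\omega(p-1)/p+O(1)=\frac12L^2+O(L)$. The primes $\ell\le L$ contribute $L\log\log L+O(L)$ to this sum. Hence $M=M_0+O(L)$.

### Types and boxes

The *type* of a prime $p$ is $\gcd(p-1,K)$. It determines $\mathbf r(p)$. The *model type* is $\gcd(\xi-1,K)$, whose components at different primes are independent.

A *box* is an interval $[v,ve^{1/z})$. It is a *grid box* if $z\log v\in\mathbb Z$. Put $x_0=\exp(z^{10})$. The next lemma is an easy case of the Kubilius model for shifted primes; compare [F].

**Lemma 5.** *Uniformly for $v\ge x_0$, the box $[v,ve^{1/z})$ contains $(1+o(1))v/(z\log v)$ primes. The type of a uniformly chosen one is within $O(1/z)$ of the model type in law.*

*Proof.* Since $z^{10}\le\log v$, the count follows from the prime number theorem. Let $N_m$ count the primes $p\equiv1\pmod m$ in the box. By Möbius inversion, the distance is at most
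$$N_1^{-1}\sum_{m\mid K}2^{\omega(m)}|N_m-N_1/\phi(m)|.$$
As $K\le e^{2z}\le v^{1/3}$, Bombieri–Vinogradov bounds the sum by $O(v/\log^3v)$. ∎

## 3. Small frequencies

Define
$$\psi_0(\theta)=e^{-(\sigma\theta)^2/2}\big(1+\kappa(i\sigma\theta)^3L^{-1/2}\big).$$

**Proposition 6.** *If $|\theta|\le(\log L)/\sigma$, then $\psi(\theta)=\psi_0(\theta)+\widetilde O(1/L)$.*

*Proof.* Take $z=\lceil L^{10}\rceil$. All sums over $q$ in this proof are over $q\le z$. Put $\mu_q=\mathbb Er_q(\mathbf m)=(L+\widetilde O(1))/\phi(q)$, and define
$$f=(\log2)w+\frac12\sum_q\Lambda(q)\mu_qr_q,\qquad V=\frac14\sum_q\Lambda(q)(r_q-\mu_q)^2 .$$
Then $f$ is additive, and by (2),
$$g_z=f+V+R+\text{constant}.\tag{3}$$
Let $F_z$ be $F$ with its series truncated to $q\le z$. Then $F_z\ll\log z$, and Minkowski's inequality gives $\|F-F_z\|_4\ll z^{-1/4}$.

**Step 1: moments at primes.** For $0\le k\le4$, $d\mid K$, $d\le z^5$ and $X\in\{x,y\}$, we claim that
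$$\sum_{p\le X,\ p\equiv1\,(d)}\frac{w(p)^k}p=\frac{L^{k+1}}{(k+1)\phi(d)}\big(1+\widetilde O(1/L)\big).\tag{4}$$
The case $k=0$ is (P1), so let $k\ge1$. Primes $p\le z^{50}$ have $w(p)\le50$ and contribute $\widetilde O(1/\phi(d))$.

Let $v\ge z^{50}$. For $p\le v$, the value $w(p)$ is within $O(1)$ of the number of primes $\ell\in(z,v^{1/20}]$ dividing $p-1$. Expanding the $k$th power of that number produces moduli $d[\ell_1,\dots,\ell_k]\le v^{3/10}$, each occurring $O(1)$ times. Moreover,
$$\sum_{\ell_1,\dots,\ell_k}\frac1{\phi(d[\ell_1,\dots,\ell_k])}=\frac{\lambda^k+O(1+\lambda^{k-1})}{\phi(d)},\qquad\lambda=\sum_{z<\ell\le v^{1/20}}\frac1{\ell-1}.$$
By Brun–Titchmarsh,
$$\sum_{p\le v,\ p\equiv1\,(d)}w(p)^k\ll \frac{v(\log\log v)^k}{\phi(d)\log v}.$$
For $x_0\le v\le x$ we have $d\le\log v$, and Bombieri–Vinogradov evaluates the same sum as
$$\frac v{\phi(d)\log v}\big((\log\log v)^k+\widetilde O(L^{k-1})\big).$$
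Since $\log\log x_0\ll\log L$, partial summation gives (4).

Expand $f(p)^k$ and apply (4) to each of the resulting nonnegative terms. For $0\le k\le4$ and $q\le z$, and also for $q=1$, we get
$$\sum_{p\le X,\ p\equiv1\,(q)}\frac{f(p)^k}p=L^{k+1}\mathbb E(F_z^kI_q)+\widetilde O(L^k/q).\tag{5}$$
In particular, the same sum over $y<p\le x$ is $\widetilde O(L^k/q)$.

**Step 2: the sizes of $R$ and $V$.** Put $\rho=\sum_q\Lambda(q)r_q$. We have $\rho(p^j)\le\rho(p)+O(\log z)$ and $\sum_{q,q'}\Lambda(q)\Lambda(q')/\phi([q,q'])\lesssim1$. So (P1) gives
$$\sum_{p\le y}\mathbb E\rho(p^{Z_p})^k\lesssim L\qquad(k=1,2).$$
By (2), $|R(ab)-R(a)|\lesssim\rho(b)$ for coprime $a,b$. The Efron–Stein inequality [BLM, Theorem 3.1] therefore yields
$$\operatorname{Var}R(\mathbf m)\le\sum_{p\le y}\mathbb E\big(R(\mathbf m)-R(\mathbf m/p^{Z_p})\big)^2\lesssim L.\tag{6}$$

Put $Y_{q,p}=r_q(p^{Z_p})-\mathbb Er_q(p^{Z_p})$ and $Y_q=\sum_{p\le y}Y_{q,p}$. Then $|Y_{q,p}|\le2$ and $\mathbb EY_q^2\ll L/q$. The vectors $\eta_p=(\sqrt{\Lambda(q)}\,Y_{q,p})_q$ are independent and centred, and $|\eta_p|^2\le2\rho(p^{Z_p})+2\mathbb E\rho(p^{Z_p})$. Hence
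$$16\,\mathbb EV(\mathbf m)^2=\mathbb E\Big|\sum_p\eta_p\Big|^4\le3\Big(\sum_p\mathbb E|\eta_p|^2\Big)^2+\sum_p\mathbb E|\eta_p|^4\lesssim L^2.\tag{7}$$

**Step 3: passing to the model.** Write $\mathbf n=\mathbf{ab}$, where $\mathbf a$ is the $y$-smooth part. If $|\Psi(a)|\le(\log xa)^{O(1)}$, then
$$\mathbb E\Psi(\mathbf a)=\mathbb E\Psi(\mathbf m)+O(e^{-L}).\tag{8}$$
To see this, couple $\mathbf a$ and $\mathbf m$ by (P2) and apply Cauchy–Schwarz. The required moments are $e^{O(L)}$, because $\mathbb E\mathbf m^{1/\log y}\ll1$.

The remark after (5) gives
$$\mathbb Ef(\mathbf b)^2\lesssim L^2,\qquad\mathbb Er_q(\mathbf b)^2\lesssim1/q,\qquad\mathbb E\rho(\mathbf b)\lesssim1 .$$
Thus $\mathbb E|R(\mathbf n)-R(\mathbf a)|\lesssim1$. By Cauchy–Schwarz and (8),
$$\mathbb E|V(\mathbf n)-V(\mathbf a)|\le\sum_q\Lambda(q)\,\mathbb E\big(|r_q(\mathbf a)-\mu_q|\,r_q(\mathbf b)+r_q(\mathbf b)^2\big)\lesssim\sqrt L .$$

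Put $S(a)=f(a)-\mathbb Ef(\mathbf m)$, $V_0(a)=V(a)-\mathbb EV(\mathbf m)$ and $B=f(\mathbf b)-\mathbb Ef(\mathbf b)$. Combine the preceding bounds with (3), (6), (8) and Lemma 4, and subtract means. This gives
$$g(\mathbf n)-M=S(\mathbf a)+V_0(\mathbf a)+B+\mathcal E,\qquad\mathbb E|\mathcal E|\lesssim\sqrt L .$$
Since $|\theta|\lesssim L^{-3/2}$, Taylor's formula and (7) give
$$\psi(\theta)=\mathbb E\,e^{i\theta S(\mathbf a)}\big(1+i\theta V_0(\mathbf a)+i\theta B\big)+\widetilde O(1/L).$$

We next remove $B$. Let $\chi=\mathbb Ee^{i\theta S(\mathbf m)}$. Up to an error of mean $O(1/y)$, we have $f(\mathbf b)=\sum_{y<p\le x}f(p)1_{p\mid\mathbf n}$. For $y<p\le x^{1-1/L}$, (P2) with $v=x/p$ gives
$$\mathbb E\big(e^{i\theta S(\mathbf a)}\ \big|\ p\text{ divides }\mathbf n\big)=\chi+O(e^{-L}).$$
The remaining primes have $\sum1/p\ll1/L$ and $\sum f(p)^2/p\lesssim L^2$, so $\sum f(p)/p\lesssim\sqrt L$. It follows that $\mathbb Ee^{i\theta S(\mathbf a)}B=\widetilde O(\sqrt L)$. By (8),
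$$\psi(\theta)=\chi+\frac{i\theta}4\sum_q\Lambda(q)\,\mathbb E\,e^{i\theta S(\mathbf m)}(Y_q^2-\mathbb EY_q^2)+\widetilde O(1/L).\tag{9}$$

**Step 4: computing in the model.** Put $X_p=f(p^{Z_p})-\mathbb Ef(p^{Z_p})$, $\chi_p=\mathbb Ee^{i\theta X_p}$ and $b_p=L+w(p)$. For all $j$ we have $0\le f(p^j)\lesssim b_p\ll L+\log p$. So for $k=2,3,4$,
$$\mathbb EX_p^k=\frac{f(p)^k}p+\widetilde O\Big(\frac{b_p^k}{p^2}\Big),\qquad\sum_p\mathbb EX_p^k=L^{k+1}\mathbb EF^k+\widetilde O(L^k).$$
In particular $\theta^4\sum_p\mathbb EX_p^4\lesssim1/L$, so $\chi_p=1+\widetilde O(L^{-1/2})$ uniformly in $p$. Expanding each $\log\chi_p$ to third order gives
$$\chi=e^{-(\sigma\theta)^2/2}\Big(1+\frac{(i\theta)^3L^4}6\mathbb EF^3\Big)+\widetilde O(1/L).\tag{10}$$

Fix $q$. The variable $Y_{q,p}$ vanishes unless $p\equiv1\pmod q$ or $p\mid q$. In these two cases $\mathbb E|Y_{q,p}|$ is $O(1/p)$ and $O(1/q)$ respectively. Therefore (4) and (5) give
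$$\sum_p\mathbb E|Y_{q,p}||X_p|^k\lesssim\frac{L^{k+1}}q\quad(k=0,1,2),\qquad\sum_p\mathbb EY_{q,p}X_p=L^2\,\mathbb EF_zI_q+\widetilde O(L/q).$$
Set $\alpha_p=\chi_p^{-1}\mathbb EY_{q,p}e^{i\theta X_p}$ and $\beta_p=\chi_p^{-1}\mathbb EY_{q,p}^2e^{i\theta X_p}$. Taylor expansion, with $\mathbb EY_{q,p}=0$, shows that
$$\sum_p\alpha_p=i\theta L^2\,\mathbb EF_zI_q+\widetilde O(1/q),\qquad\sum_p\beta_p=\mathbb EY_q^2+\widetilde O(\sqrt L/q),$$
and that $\sum_p|\alpha_p|^2\ll\sum_p|\alpha_p|\lesssim\sqrt L/q$. By independence,
$$\mathbb E\,e^{i\theta S(\mathbf m)}Y_q^2=\chi\Big\{\Big(\sum_p\alpha_p\Big)^2+\sum_p(\beta_p-\alpha_p^2)\Big\}.$$
Hence the expectation in (9) equals $\chi\cdot(i\theta)^2L^4(\mathbb EF_zI_q)^2+\widetilde O(\sqrt L/q)$.

Finally, by Hölder's inequality, $\sum_{q\le z}\Lambda(q)(\mathbb EF_zI_q)^2$ differs from the full series in the definition of $\kappa$ by $O(z^{-1/4})$. Substituting this and (10) into (9) proves the proposition. ∎

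## 4. Intermediate frequencies

**Proposition 7.** *If $(\log L)/\sigma\le|\theta|\le L^{-2/9}$, then $\psi(\theta)\ll L^{-3}$.*

*Proof.* Keep $z=\lceil L^{10}\rceil$. By Lemma 4 we may replace $g$ by $g_z$. Put
$$H=\lfloor\tfrac1{10}\min(L,1/|\theta|)\rfloor\gg L^{2/9},\qquad\mathcal P_i=\{p:i<\log\log p\le i+1\}.$$
For $H\le j<2H$, let $\mathcal S_j=\mathcal P_j\cup\mathcal P_{j+H}\cup\mathcal P_{j+2H}$. These are disjoint subsets of $(x_0,y]$. Write $n=n_0\prod_jn_j$, where $n_j$ is the part of $n$ composed of primes in $\mathcal S_j$.

Divide the integers composed of primes in $\mathcal S_j$ into *classes*, according to their grid box and their vector $\mathbf r$. Let $\beta_j(m)$ be the modulus of the average of $2^{i\theta w}$ over the class of $m$.

Fixing $n_0$ and the class of every $n_j$ defines a *cell*, which is a product set. On a cell $h_z$ is constant, so the average of $e^{i\theta g_z}$ over the cell has modulus $\prod_j\beta_j(n_j)$. The elements of a cell agree up to a factor $e^{H/z}$, so the cells straddling $x$ have total probability $O(H/z)$. By (P2),
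$$|\psi(\theta)|\le\prod_{H\le j<2H}\mathbb E\beta_j(\mathbf m_j)+O(L^{-3}).\tag{11}$$

Fix $j$. Choose $\mathbf p,\mathbf p',\mathbf P$ independently from $\mathcal P_j,\mathcal P_{j+H},\mathcal P_{j+2H}$ respectively, with probabilities proportional to reciprocals. Each of these sets has reciprocal sum $1+o(1)$. All $o(\cdot)$ terms below are uniform in $j$ and $\theta$. We make two observations.

*First, the classes of $\mathbf{pP}$ and $\mathbf p'\mathbf P$ are within $o(1)$ in law.* Fix $p\in\mathcal P_j\cup\mathcal P_{j+H}$, so that $\log p=o(e^{j+2H})$. The condition $\lfloor z\log(p\mathbf P)\rfloor=k$ confines $\mathbf P$ to a box. If this box lies in the range of $\mathcal P_{j+2H}$, Lemma 5 shows that it has probability $(1+o(1))/k$. The lemma also shows that the conditional type of $\mathbf P$ is within $o(1)$ of the model type.

So, up to $o(1)$, the index $k$ has law proportional to $1/k$ on $(ze^{j+2H},ze^{j+2H+1}]$, and the type of $\mathbf P$ is an independent model type. This description does not depend on $p$. The types of $\mathbf p$ and $\mathbf p'$ are also within $o(1)$ of the model type, by Lemma 5. The observation follows.

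*Second, with probability $1-o(1)$,*
$$|w(\mathbf{pP})-2j-2H|\le H/4,\qquad|w(\mathbf p'\mathbf P)-2j-3H|\le H/4 .$$
This follows from (P4) by partial summation. Indeed, by Brun–Titchmarsh, the expected number of prime factors up to $z$ of each shifted prime is $O(\log\log z)=o(H)$.

Let $\mathcal U$ and $\mathcal U'$ be the sets of products $pP$ and $p'P$ satisfying these respective inequalities. They are disjoint. The two observations give
$$\sum_{\text{classes }\mathcal C}\min\Big(\sum_{m\in\mathcal C\cap\mathcal U}\frac1m,\ \sum_{m\in\mathcal C\cap\mathcal U'}\frac1m\Big)=1+o(1).\tag{12}$$
In each class $\mathcal C$, form $\min(|\mathcal C\cap\mathcal U|,|\mathcal C\cap\mathcal U'|)$ disjoint pairs $(m,m')\in\mathcal U\times\mathcal U'$. Each pair has $H/2\le w(m')-w(m)\le3H/2$. As $|\theta|H\le1/10$,
$$|2^{i\theta w(m)}+2^{i\theta w(m')}|\le2-c\theta^2H^2 .$$
Now $\mathbb P(\mathbf m_j=m)\asymp1/m$, and $m$ varies by a factor less than $2$ within a class. So (12) gives $\mathbb E(1-\beta_j(\mathbf m_j))\gg\theta^2H^2$.

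The product in (11) is therefore at most $\exp(-c\theta^2H^3)$. Finally, $\theta^2H^3\gg\min(\theta^2L^3,1/|\theta|)\gg\log^2L$. ∎

## 5. Large frequencies

Let $\gamma_r$ be the logarithm of the number of subspaces of $\mathbb F_\ell^r$. Put $D_0=0$, and $D_j=\gamma_{2j+2}-2\gamma_{2j}+\gamma_{2j-2}$ for $j\ge1$.

**Lemma 8.** *For large $\ell$, uniformly in $j\ge1$,*
$$D_j=2\log\ell-c_j\ell^{-j}+O(\ell^{-j-1}),$$
*where $c_1=3$ and $c_j=4$ for $j\ge2$.*

*Proof.* Put $u=1/\ell$ and $\Theta=\sum_{i\in\mathbb Z}u^{i^2}$. Let $\Pi_n=\prod_{i>n}(1-u^i)=1-u^{n+1}+O(u^{n+2})$. Summing Gaussian binomial coefficients gives
$$e^{\gamma_{2m}}=\frac{\ell^{m^2}}{\Pi_0\Pi_{2m}}\sum_{|i|\le m}u^{i^2}\Pi_{m+i}\Pi_{m-i}.$$
For $m\ge1$ the sum is $\Theta-4u^{m+1}+O(u^{m+2})$. Here the term $i=0$ supplies $-2u^{m+1}$, and each of $i=\pm1$ supplies $-u^{m+1}$. Hence
$$\gamma_{2m}=m^2\log\ell+\log(\Theta/\Pi_0)-4u^{m+1}+O(u^{m+2}).$$
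For $m=0$ the same formula holds with $3$ in place of $4$, because $\gamma_0=0$ and $\Theta/\Pi_0=1+3u+O(u^2)$. Now take second differences. ∎

Put $T=\exp(2L^{1/10})$.

**Proposition 9.** *If $L^{-2/9}\le|\theta|\le T$, then $\psi(\theta)\ll T^{-2}$.*

*Proof.* Now take $z=\lceil T^{10}\rceil$, so that $\log\log x_0\ll L^{1/10}$. By Lemma 4 we may again replace $g$ by $g_z$.

**Step 1: conditioning.** Write $n=n_0p_1\cdots p_k$, where $x_0\le p_1\le\dots\le p_k$ and all prime factors of $n_0$ are below $x_0$. A *cell* is now obtained by fixing $n_0$, $k$ and the grid box of each $p_i$. Let $s=\lceil L^{1/4}\rceil$. Call a cell *good* if:

- it lies in $[1,x]$, its boxes are distinct, and $L/2\le k\le2L$;
- at most $s^2$ primes in $[\sqrt L,2L]$ divide $\phi(n_0)$.

We claim that $\mathbf n$ lies in a good cell with probability $1-O(L/z)$. It does so unless one of the following events occurs.

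1. Two of the $p_i$ share a box. The reciprocal sum over a box is $O(1/z)$, so this has probability $O(L/z)$.
2. $|\omega(\mathbf n)-L|>L/4$. This has probability $O(e^{-cL})$, by the Hardy–Ramanujan inequality.
3. $\omega(n_0)\ge s$. This has probability at most $(\sum_{p<x_0}1/p)^s/s!\ll e^{-s}$.
4. For some $p\mid\mathbf n$, at least $s$ primes in $[\sqrt L,2L]$ divide $p-1$. By (P1), this has probability $\ll L\,e^{O(s)}/s!\ll e^{-s}$.
5. $\mathbf n>xe^{-2L/z}$. This has probability $O(L/z)$.

This proves the claim. Fix a good cell. Conditionally on it, the $p_i$ are independent and uniform among the primes in their boxes.

**Step 2: decoupling.** Split $p_1,\dots,p_k$ into two lists $P,Q$ of lengths $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Let $P',Q'$ be independent copies. Since $w$ is additive,
$$e^{i\theta g_z}=a(P)\,b(Q)\,e^{i\theta h_z(P,Q)}\qquad\text{with }|a|=|b|=1 .$$
Two applications of Cauchy–Schwarz give $|\mathbb E(e^{i\theta g_z}\mid\text{cell})|^4\le\mathbb Ee^{i\theta\Box}$, where
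$$\Box=h_z(P,Q)-h_z(P',Q)-h_z(P,Q')+h_z(P',Q').$$
This quantity depends only on the types of $2k$ independent primes. By Lemma 5 we may replace them by independent model types, at a cost of $O(L/z)$. The contributions $\Box_\ell$ of the different primes $\ell$ are then independent, so
$$|\mathbb E(e^{i\theta g_z}\mid\text{cell})|^4\le\prod_{\ell\le z}|\mathbb Ee^{i\theta\Box_\ell}|+O(L/z).\tag{13}$$

**Step 3: choosing the primes $\ell$.** Put $B_0=1$ and $B_j=(k/(2j))^j$ for $j\ge1$. Let $j\ge0$ be least with $|\theta|\le B_jL^{7/9}$. Since $B_{\lfloor L^{1/10}\rfloor}\ge T$, we have $j\le L^{1/10}$. Set
$$j_*=\max(j,1),\qquad N=\frac k{2j_*},\qquad W=\frac N{j_*},\qquad Y=\frac{|\theta|}{N^j}.$$
Using $B_j/B_{j-1}\le L$ and the minimality of $j$, we get
$$L^{-2/9}\le Y\le L^{7/9},\qquad\tfrac14L^{4/5}\le W\le N\le L .$$
By (P5) and the goodness of the cell, there are $\gg W/\log L$ primes $\ell\in[N,N+W]$ with $\ell\nmid\phi(n_0)$. Fix one of them.

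Let $\mathcal E_0$ be the event that no type is divisible by $\ell$. For $i\ge1$, let $\mathcal E_i$ be the event that no type is divisible by $\ell^2$ and that the numbers of types divisible by $\ell$ in $(P,Q,P',Q')$ are $(i+1,i+1,i-1,i-1)$. On $\mathcal E_i$ all four Sylow $\ell$-subgroups are elementary abelian, and $\Box_\ell=D_i$.

Each list has length $k'=k/2+O(1)$, and $\lambda=k'/\ell$ satisfies $\lambda=j+O(1)$ and $\lambda\ge1/3$. Let $a=j+O(1)$ be a nonnegative integer. The probability that exactly $a$ types in the list are divisible by $\ell$, and none by $\ell^2$, is
$$\binom{k'}a\ell^{-a}\Big(1-\frac1{\ell-1}\Big)^{k'-a}\gg e^{-\lambda}\frac{\lambda^a}{a!}\gg j_*^{-1/2}.$$
So the disjoint events $\mathcal E_j$ and $\mathcal E_{j+1}$ both have probability $\gg j_*^{-2}$. Writing $\|\cdot\|$ for the distance to the nearest integer, we deduce that
$$|\mathbb Ee^{i\theta\Box_\ell}|\le1-c\,j_*^{-2}\Big\|\frac\theta{2\pi}(D_{j+1}-D_j)\Big\|^2.\tag{14}$$

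**Step 4: the phases.** By Lemma 8,
$$\frac\theta{2\pi}(D_{j+1}-D_j)=t(\ell)+O(Y/N),\qquad t(v)=\begin{cases}\theta c_jv^{-j}/(2\pi)&j\ge1,\\ \theta(\log v)/\pi&j=0.\end{cases}$$
On $[N,N+W]$ the function $t$ is monotone, with $|t'|\asymp Y/W$. Put $\delta=\min(1,Y)/\log^2L$, so that $Y/N=o(\delta)$. The number of integers $v$ in this interval with $\|t(v)\|\le2\delta$ is
$$\ll(Y+1)(1+\delta W/Y)\ll W/\log^2L .$$
Hence $\gg W/\log L$ of our primes make the distance in (14) at least $\delta$. The product in (13) is therefore at most
$$\exp\Big(-\frac{c\,\delta^2W}{j_*^2\log L}\Big)\le\exp\Big(-\frac{c'L^{7/45}}{\log^5L}\Big)\ll\frac1z,$$
because $\frac45-\frac49-\frac15=\frac7{45}>\frac1{10}$. Finally, $(L/z)^{1/4}\ll T^{-2}$. ∎

## 6. Proofs of the main results

### Theorem 1

The formula for $M$ was proved in §2. Propositions 6, 7 and 9 give
$$\int_{-T}^T|\psi(\theta)-\psi_0(\theta)|\,d\theta\lesssim\frac1{L\sigma}.\tag{15}$$
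The function $e^{i\theta M}\psi_0(\theta)$ is the Fourier transform of
$$\nu(v)=\frac1\sigma\Phi'(u)\Big(1+\frac{\kappa(u^3-3u)}{\sqrt L}\Big),\qquad u=\frac{v-M}\sigma,$$
and $\nu\ll1/\sigma$.

Let $J$ be any bounded interval. Selberg's construction [V] gives continuous integrable functions $S_-\le1_J\le S_+$ with Fourier transforms supported in $[-T,T]$ and with $\int|S_\pm-1_J|\ll1/T$. Their transforms are $\ll|J|+1/T$. Apply Fourier inversion and (15) to $\mathbb ES_\pm(g(\mathbf n))-\int S_\pm\nu$. This gives
$$\mathbb P(g(\mathbf n)\in J)=\int_J\nu+\widetilde O\Big(\frac{|J|}{L\sigma}+\frac1{T\sigma}\Big).\tag{16}$$
This proves the theorem for $\exp(-L^{1/10})\le|J|\le\sigma$.

For longer $J$, let $J_0=[M-\sigma\log L,M+\sigma\log L]$. Applying (16) to $J_0$ gives $\mathbb P(g(\mathbf n)\notin J_0)\lesssim1/L$. Now apply (16) to $J\cap J_0$.

For the last assertion, note that $G(p)=\tau(p-1)$ and $\sum_{m\le x}\tau(m)\ll x\log x$. So at least half of the primes $p\le x$ have $G(p)\ll\log^2x$. Some single value of $g(\mathbf n)$ therefore has probability $\gg(\log x)^{-3}=e^{-3L}$. If the formula held for intervals of length $e^{-3L}$, it would bound this probability by $O(e^{-3L}/\sigma)$, a contradiction. ∎

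### Corollary 2

Part (a) is immediate, since $(M-M_0)/\sigma$ and $h/\sigma$ are both $O(L^{-1/2})$.

Taking $J$ to be a half-line gives, uniformly in $u$,
$$\mathbb P(g(\mathbf n)\le M+u\sigma)=\Phi(u)-\frac{\kappa(u^2-1)}{\sqrt L}\Phi'(u)+\widetilde O(1/L).\tag{17}$$
This proves the upper bound in (b). For the lower bound, suppose that along some sequence of $x$ the left side equals $\Phi(\alpha_xu+\beta_x)+o(L^{-1/2})$. The cases $u=\pm1$ force $\beta_x=o(L^{-1/2})$. The case $u=0$ then contradicts $\kappa>0$.

For (c), discard the integers $n\le x/L$. For the others, and for $|u|\le\log L$, the threshold in $P_x(u)$ is $AL^2+u\sigma+O(1)$. So (17) gives
$$P_x(u)=\Phi\Big(u-\frac{M_0-AL^2}\sigma\Big)+O(L^{-1/2}),$$
and Taylor's formula gives (c). The range $|u|>\log L$ follows by monotonicity. ∎

### Theorem 3

Run the same argument with
$$g=(\log2)\,\omega\circ\phi,\qquad h_z=R=\log2\sum_{\ell\le z}1_{r_\ell\ge1}.$$
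Then (2) holds with its quadratic term deleted. Lemma 4 holds because $|g-g_z|\le\sum_{\ell>z}r_\ell(r_\ell-1)$. The computation of the mean in §2 gives the formula for $M_*$.

In §3 we now have $V=0$, $f=(\log2)w$ and $F=U\log2$. So Proposition 6 holds with $\sigma=\sigma_*\log2$ and
$$\kappa=\frac{\mathbb EU^3}{6(\mathbb EU^2)^{3/2}}=\frac{\sqrt3}8 .$$
Proposition 7 and inequality (13) use only that $h_z$ depends on $\mathbf r$ alone and splits over the primes $\ell$. They are therefore unchanged.

It remains to treat $L^{-2/9}\le|\theta|\le\pi/\log2$. In (13), use the $\gg L/\log L$ primes $\ell\in[k/2,k]$ not dividing $\phi(n_0)$. The count vectors $(0,0,0,0)$ and $(1,1,0,0)$ each have probability $\gg1$. They give $\Box_\ell=0$ and $\Box_\ell=-\log2$ respectively. So the product in (13) is at most $\exp(-c\theta^2L/\log L)\ll1/z$, and $\psi(\theta)\ll T^{-2}$.

Thus (15) holds with the integral taken over $|\theta|\le\pi/\log2$. Fourier inversion on the lattice $(\log2)\mathbb Z$ completes the proof. ∎

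## References

- [BGZ] P. J. Bickel, F. Götze, W. R. van Zwet, *The Edgeworth expansion for U-statistics of degree two*, Ann. Statist. 14 (1986).
- [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
- [CTV] K. Costello, T. Tao, V. Vu, *Random symmetric matrices are almost surely nonsingular*, Duke Math. J. 135 (2006).
- [E] P. Erdős, *On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function*, Quart. J. Math. 6 (1935).
- [EP] P. Erdős, C. Pomerance, *On the normal number of prime factors of $\phi(n)$*, Rocky Mountain J. Math. 15 (1985), 343–352.
- [F] K. Ford, *Poisson approximation of prime divisors of shifted primes*, arXiv:2408.03803.
- [Gu] A. Guo, *Gaussian limits for non-cyclic and elementary abelian Sylow subgroups of the multiplicative group*, arXiv:2611.13753.
- [I] A. E. Ingham, *On the difference between consecutive primes*, Quart. J. Math. 8 (1937).
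- [MT] G. Martin, L. Troupe, *The distribution of the number of subgroups of the multiplicative group*, J. Aust. Math. Soc. 108 (2020), 46–97. Numbering follows arXiv:1710.00124.
- [MT2] G. Martin, L. Troupe, *The distribution of sums and products of additive functions*, J. Number Theory (2020).
- [T] G. Tenenbaum, *Crible d'Ératosthène et modèle de Kubilius*, in Number Theory in Progress, de Gruyter, 1999.
- [V] J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985).
- [WWYY] B. Wang, Z. Wei, P. Yan, S. Yi, *Generalizations of the Erdős–Kac theorem and the prime number theorem*, arXiv:2303.05803.
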